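\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title[Rationality of the inner products for $t \geq s+1$]{\bf Rationality of the inner products of spherical $s$-distance $t$-designs for $t \geq s+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Harm}{Harm}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We show that, in all dimensions $n\ge3$ taken together, only finitely many spherical $s$-distance $t$-designs with $t\ge s+1$ have an irrational inner product. This fails for $t=s$. If in addition $t\ge 2s-5$, there are exactly three exceptions: the icosahedron, the $48$ normalized roots of $F_4$, and the $600$-cell. Rationality was previously known for $t\ge 2s-2$, $s\ge3$, apart from the icosahedron.
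\end{abstract}

\maketitle

\section{Introduction}

By a spherical code we mean a nonempty finite subset $C$ of the unit sphere $\Sp\subset\mathbb{R}^n$. The following notion is due to Delsarte, Goethals and Seidel \cite{DGS}.

\begin{definition}
A code $C\subset\Sp$ is a {\it spherical $t$-design} if every polynomial of degree at most $t$ has the same average over $C$ as over $\Sp$.
\end{definition}

We call $C$ an $s$-distance set if $A(C)=\{\langle x,y\rangle : x,y\in C,\ x\ne y\}$ has $s$ elements. An $s$-distance $t$-design satisfies $t\le 2s$ and, with $e=\lfloor t/2\rfloor$,
\begin{equation}\label{dgs}
|C|\ge\binom{n+e-1}{n-1}+\binom{n+t-e-2}{n-1}.
\end{equation}
It is {\it tight} when equality holds in \eqref{dgs}, and it carries an association scheme when $t\ge2s-2$ \cite{DGS}. Bannai--Bannai \cite{BB} obtained an association scheme for antipodal designs with $t\ge 2s-3$.

Rationality of the inner products is the starting point of the nonexistence theorems of Bannai--Damerell \cite{BD1,BD2} for tight designs; see Nasmith \cite{Nas} for projective spaces. Nozaki \cite{Noz} proved rationality for antipodal $s$-distance sets with $s\ge4$ and at least $4\binom{n+s-3}{s-2}+2$ points. The closest result to ours is that of Boyvalenkov--Nozaki--Safaei \cite{BNS}: for $n\ge3$, $s\ge3$ and $t\ge2s-2$, the icosahedron is the only design with an irrational inner product. Their proof uses the Galois action on the idempotents of the association scheme \cite{MW} and Suzuki's theorem on schemes with two $Q$-polynomial orderings.

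Here we lower the threshold from $2s-2$ to $s+1$, where no association scheme is assumed. Up to isometry, only finitely many $s$-distance $t$-designs with $n\ge3$ and $t\ge s+1$ have an irrational inner product (Theorem \ref{thm:main}). In this statement $n$, $s$ and $t$ all vary, and $s+1$ cannot be replaced by $s$. For $t\ge\max\{s+1,2s-5\}$ we find all the exceptions (Theorem \ref{thm:list}). They are
\[
\begin{array}{l|cccc}
 & n & |C| & s & t\\ \hline
\text{the icosahedron} & 3&12&3&5\\
\text{the roots of $F_4$, scaled to length one} & 4&48&6&7\\
\text{the $600$-cell} &4&120&8&11
\end{array}
\]
We expect that there are no others with $t\ge s+1$, but we do not prove this.

As in \cite{BNS}, we compare $C$ with a Galois conjugate. We then count linearly independent polynomials in the entries of the two Gram matrices; there can be at most $s+1$ of them. Section 2 sets up this method and proves finiteness when some inner product has an irrational square. Section 3 treats rational squares, where the problem becomes Diophantine. Section 4 contains the classification for $t\ge2s-5$, and Section 5 gives consequences.

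\section{The case of an irrational square}

From now on $C\subset\Sp$ is an $s$-distance $t$-design with $n\ge3$ and $t\ge s+1$. We put $N=|C|$, and $e$ always denotes $\lfloor t/2\rfloor$. We begin with notation and facts from \cite{DGS} which are used in all sections.

Let $\Harm(k)$ be the space of homogeneous harmonic polynomials of degree $k$. Its dimension $h_k$ is strictly increasing in $k$, with $h_1=n$, $h_2=(n-1)(n+2)/2$ and $h_3=n(n-1)(n+4)/6$. Normalize the Gegenbauer polynomials by $Q_k(1)=h_k$. Then $Q_1(u)=nu$ and
\begin{equation}\label{rec}
Q_1Q_k=\gamma_{k+1}Q_{k+1}+\beta_{k-1}Q_{k-1},\qquad \gamma_k=\frac{nk}{n+2k-2},\quad \beta_k=n-\gamma_k,
\end{equation}
where $Q_{-1}=0$. Note that $0=\gamma_0<\gamma_1<\gamma_2<\dots<n/2$. In the expansion $Q_iQ_j=\sum_k g_{ij}^kQ_k$, the coefficient $g_{ij}^k$ is positive if $|i-j|\le k\le i+j$ and $i+j+k$ is even, and is zero otherwise.

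Let $a(x,y)=\langle x,y\rangle$, and let $\cA$ be the algebra of functions on $C\times C$ which are real polynomials in $a$. Thus
\[ \dim\cA=s+1\le t. \]
We write $Q_k$ also for $Q_k(a)$. For symmetric functions $f,g$ on $C\times C$ put
\[ [f]=\frac1N\bigl(f(x,y)\bigr)_{x,y\in C},\qquad (f,g)=\tr([f][g])=\frac1{N^2}\sum_{x,y}f(x,y)g(x,y). \]
Functions are multiplied pointwise, so $(fg,h)=(f,gh)$. The matrices $[Q_k]$ are positive semidefinite, and $[Q_j][Q_k]=\delta_{jk}[Q_k]$ for $j+k\le t$. For $k\le e$, the matrix $E_k=[Q_k]$ is the projection onto $V_k=\Harm(k)|_C$, which has dimension $h_k$. (All projections are orthogonal.) A polynomial of degree at most $e$ which vanishes on $C$ vanishes on $\Sp$, because its square has average zero.

\begin{lemma}\label{lem:scalar}
If $k\le\min\{e,t-s+1\}$ and $f\in\cA$, then $[f]$ acts on $V_k$ as the scalar $(f,Q_k)/h_k$.
\end{lemma}

\begin{proof}
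By interpolation on $A(C)$, the matrix $[f]$ is a linear combination of $I,[Q_0],\dots,[Q_{s-1}]$. Each of these acts on $V_k$ as a scalar. The value of the scalar is found by taking the trace of $[f]E_k$.
\end{proof}

In particular, the graph joining the points with inner product $b$ is regular, of valency $k_b$ say, and has the eigenvalue $k_bb$ on $V_1$. Hence all inner products are totally real algebraic numbers.

Suppose that an automorphism $\sigma$ of $\overline{\mathbb{Q}}$ moves some inner product, and put $a'=\sigma\circ a$. The matrix $[na']$ is a real symmetric idempotent of trace $n$. So $a'(x,y)=\langle x',y'\rangle$ for a code $C'=\{x':x\in C\}\subset\Sp$. The design conditions $(Q_k,1)=0$, $1\le k\le t$, are preserved by $\sigma$. Thus $C'$ is again an $s$-distance $t$-design, with the same algebra $\cA$. We mark its objects by primes, so that $Q_k'=Q_k(a')$. ``By symmetry'' will refer to the exchange of $C$ and $C'$.

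Put $c_{jk}=(Q_j,Q_k')\ge0$. Then $c_{0k}=c_{k0}=0$ for $1\le k\le t$, and
\begin{equation}\label{mixed}
(Q_iQ_k',Q_jQ_l')=\sum_{u,v}g_{ij}^u\,g_{kl}^v\,c_{uv}.
\end{equation}
Lemma \ref{lem:scalar} for $C'$, applied to $E_j$, shows that
\begin{equation}\label{inside}
V_k'\perp V_j\ \text{ or }\ V_k'\subseteq V_j\qquad\text{for } j\le e,\ k\le\min\{e,t-s+1\}.
\end{equation}
Accordingly $c_{jk}$ is $0$ or $h_k$. For given $k$ the inclusion holds for at most one $j\le e$, and then $j\ge k$.

The matrix $[Q_iQ_k']$ is positive semidefinite, has trace $h_ih_k$, and has rank at most $h_ih_k$. The Cauchy--Schwarz inequality for its eigenvalues gives
\begin{equation}\label{rank}
\rank[Q_iQ_k']\ge\frac{(h_ih_k)^2}{(Q_iQ_k',Q_iQ_k')}.
\end{equation}
If the denominator equals $h_ih_k$, then $[Q_iQ_k']$ is a projection.

\begin{lemma}\label{lem:six}
We have $c_{11}=0$ and $t\ge4$. If $a'^2\ne a^2$, then moreover:
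\begin{enumerate}
\item $c_{22}=0$, and $P=[Q_1Q_1']$ is a projection of rank $n^2$;
\item $c_{j1}=c_{1j}=0$ for $j\le\min\{e,t-s+2\}$;
\item $e\ge3$, and $E_0,E_1,E_2,E_1',E_2',P$ are mutually orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $E_1\ne E_1'$, \eqref{inside} gives $c_{11}=0$. If $t\le3$, it follows that $s=2$, $t=3$ and $I=E_0+E_1+E_1'$. The traces of $[Q_1^2]$ and $[Q_1'^2]$ then give $(Q_1^2,Q_1')=(Q_1'^2,Q_1)=n^2-n$. The trace of $[Q_1Q_1']$ gives $n^2=2(n^2-n)$, contrary to $n\ge3$.

Let $a'^2\ne a^2$. Then $E_2\ne E_2'$, and (1) follows from \eqref{mixed}--\eqref{rank}. Suppose that $V_1'\subseteq V_j$ with $2\le j\le\min\{e,t-s+2\}$. Then $P$ acts on $V_{j-1}$ as $n\gamma_j/h_{j-1}$. This number exceeds $1$ for $j=2$, and lies in $(0,1)$ for $j\ge3$ since $h_2>n^2/2$. This proves (2).

If $e=2$, then $E_0,E_1,E_2,E_1',E_2'$ form a basis of $[\cA]$. As $P$ is orthogonal to $E_0,E_1,E_1'$, we get $n^2\in\{h_2,2h_2\}$, which is false. So $e\ge3$, and the orthogonality follows from (1), (2) and \eqref{mixed}.
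\end{proof}

\begin{lemma}\label{lem:half}
If $a'^2\ne a^2$, then $c_{jk}=0$ for $k\in\{1,2\}$ and $j\le e/2$.
\end{lemma}

\begin{proof}
Otherwise $V_k'\subseteq V_j$ with $k<j\le e/2$. Let $\psi:\Sp\to\mathbb{R}^{h_k}$ be given by an orthonormal basis of $\Harm(k)$. Its image $M$ is a sphere or a Veronese manifold, has dimension $n-1$, and is defined by quadratic equations. There is a map $\varphi$ with components in $\Harm(j)$ such that $\varphi(x)=\psi(x')$ on $C$. Since $2j\le e$, we have $\varphi(\Sp)\subseteq M$. In particular $|\varphi|^2=h_k$.

Fix $x\in C$ and put $\chi(y)=\langle\varphi(x),\varphi(y)\rangle$, so that $\chi(y)=Q_k'(x,y)$ on $C$. Let $Y\in\Harm(2)$ depend only on the projection to $x^\perp$, and let $u$ be a polynomial of degree at most $j-2$. By Lemma \ref{lem:scalar}, the average of $\chi(y)u(\langle x,y\rangle)Y(y)$ over the sphere is
\[ \bigl([Q_k'u(a)]Y\bigr)(x)=\text{const}\cdot Y(x)=0. \]
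So, under the stabilizer $O(n-1)$ of $x$, the harmonic $\chi$ has no component isomorphic to the traceless quadratic forms on $x^\perp$. Its Hessian on the sphere at $x$ is therefore scalar, with trace $-j(j+n-2)h_k$. Since $|\varphi|$ is constant, this Hessian is $-|d\varphi_x|^2$. Hence
\[ |d\varphi_x(v)|^2=\frac{j(j+n-2)h_k}{n-1}\,|v|^2\qquad(x\in C,\ v\perp x). \]
For $v=\Omega x$ with $\Omega$ skew-symmetric, this is an equation of degree at most $2j\le e$ in $x$. So it holds for all $x\in\Sp$. The map $\psi$ satisfies the same equation with $k$ in place of $j$. Computing the sectional curvature of $M$ from both maps gives $j=k$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:irr}
There are only finitely many pairs $(n,t)$ for which some inner product of $C$ can have an irrational square.
\end{theorem}

\begin{proof}
Choose $\sigma$ with $a'^2\ne a^2$. An infinite sequence of pairs $(n,t)$ has a subsequence of one of the following three kinds.

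{\sl Case 1.} $n$ is fixed and $t\to\infty$. Solymosi and Vu \cite{SV} proved that $N$ points in $\mathbb{R}^n$, $n\ge3$, determine at least $c_nN^{2/n-2/(n(n+2))}$ distances, where $c_n>0$. By \eqref{dgs}, $s$ is at least a constant times $t^{2(n^2-1)/(n(n+2))}$. The exponent exceeds $1$, which contradicts $s<t$.

{\sl Case 2.} $t$ is fixed and $n\to\infty$. We have $h_k\sim n^k/k!$. By \eqref{rec}, $g_{ij}^k=O(n^{(i+j-k)/2})$ and $g_{ij}^{i+j}\to\binom{i+j}{i}$. For $k\le e$ we have $c_{k2}\le h_2$, while for $k=e+i$,
\[ g_{ei}^kc_{k2}\le(Q_e,Q_iQ_2')\le h_ih_2. \]
Thus $c_{k2}=O(n^{2+\max\{0,k-e\}})$. For $m\le e-2$ it follows that
\[ (Q_mQ_1',Q_mQ_1')=nh_m+\gamma_2\sum_{u=2}^m g_{mm}^{2u}c_{2u,2}=nh_m+O(n^m). \]
By \eqref{rank}, $\rank[Q_mQ_1']\sim nh_m\sim(m+1)h_{m+1}$.

We claim that for large $n$ the $2e+1$ functions
\[ Q_0,\dots,Q_e,\qquad Q_0Q_1',\dots,Q_{e-2}Q_1',\qquad Q_2' \]
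are linearly independent. In a nontrivial relation, let $d$ be the largest total degree in $a,a'$ that occurs. Lemma \ref{lem:six} gives $d\ge3$. Then a nontrivial combination of $[Q_d]$ and $[Q_{d-1}Q_1']$ has rank $O(n^{d-1})$, the second matrix being absent if $d=e$. This is impossible, since their ranks are asymptotic to $h_d$ and $dh_d$.

If $t$ is odd, then $I$ is not in the span of these $2e+1$ matrices. Indeed, all matrices in the span have rank at most $(1+o(1))h_e$, whereas $N\ge2h_e$ by \eqref{dgs}. For both parities we get $\dim\cA\ge t+1$, a contradiction.

{\sl Case 3.} $n\to\infty$ and $t\to\infty$. Put $\eta=10^{-3}$ and $m=\lfloor(1-\eta)e/2\rfloor$, and let $L$ be the set of integers in $[\eta e,(\frac12-\eta)e]$. All estimates below are uniform in the indices. Since $h_{k+1}/h_k\ge1+(n-3)/e$ for $k<e$, and $(1+(n-3)/e)^e$ increases with $e$, we have
\begin{equation}\label{growth}
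h_k/h_j=o(n^{-2})\qquad\text{for } k+\eta e/3\le j\le e.
\end{equation}
The functions $q_k=Q_k/\sqrt{h_k}$ satisfy
\[ q_1q_k=w_kq_{k+1}+w_{k-1}q_{k-1},\qquad w_k^2=\frac{n(k+1)(n+k-2)}{(n+2k)(n+2k-2)}. \]
Here $w_k\ge1$ for $n\ge4$. For $k\ge\eta e/2$ we have $w_k\to\infty$ and $w_{k+1}/w_k\to1$. Consider the four lists
\[ S_1=(q_j)_{0\le j\le e},\quad S_2=(q_k')_{k\in L},\quad S_3=(q_kq_1')_{k\in L},\quad S_4=(q_1q_k')_{k\in L}, \]
and their joint Gram matrix $\Gamma$. Write $\|\cdot\|$ for the Frobenius norm. We first show that every block of $\Gamma-I$, except those between $S_3$ and $S_4$, has squared norm $o(e)$. The lists $S_1$ and $S_2$ are orthonormal.

(a) A member $f$ of $S_2$, $S_3$ or $S_4$ has the form $F/\sqrt T$, where $[F]$ is positive semidefinite of trace $T\le nh_k$ for some $k\in L$. Since $\sum_{j\le e}(F,Q_j)\le T$, we get $\sum_{m<j\le e}(f,q_j)^2\le T/h_m=o(1)$. So in $S_1$ it remains to consider $j\le m$.

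(b) For $i\le m$ and $k\in\{1,2\}$ we have
\[ \sum_{j\le m}(q_iq_j,Q_k'/h_k)^2=o(n^{-2}). \]
Indeed, by \eqref{inside} and Lemma \ref{lem:half} the sum is zero unless $V_k'\subseteq V_l$ with $e/2<l\le e$. In that case $Q_k'/h_k$ may be replaced by $Q_l/h_l$. The numbers $T_j=(Q_iQ_j,Q_l)$ satisfy $0\le T_j\le h_ih_j$ and $\sum_{j\le m}T_j\le h_ih_l$. So the sum is at most $h_i/h_l$, and \eqref{growth} applies.

Now $q_1'=\sqrt n\,Q_1'/h_1$ and $q_1'^2=1+(n-1)Q_2'/h_2$. This settles the blocks $(S_1,S_3)$ and $(S_3,S_3)$, and by symmetry $(S_2,S_4)$ and $(S_4,S_4)$. It also shows that the Gram matrices of $(q_iq_1')_{i\le m}$ and $(q_1q_i')_{i\le m}$ have squared norm $(1+o(1))m$.

(c) Put $B_{ik}=(q_iq_1',q_1q_k')=(q_1q_i,q_1'q_k')$ for $0\le i,k\le m$. The inequality $\|X^\top Y\|^2\le\|X^\top X\|\,\|Y^\top Y\|$ and (b) give $\|B\|^2\le e/2$ for large $n$ and $e$. As all $c_{uv}$ are nonnegative,
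\[ 0\le(q_{j+1},q_k')\le(q_j,q_1q_k')\le\frac{B_{j,k-1}}{w_{k-1}},\qquad 0\le(q_j',q_kq_1')\le\frac{B_{k-1,j}}{w_{k-1}} \]
for $j\le m$ and $k\in L$. This settles $(S_1,S_2)$, $(S_1,S_4)$ and $(S_2,S_3)$.

To control the remaining block, we replace $S_4$ by alternating sums. For $k,k+14\in L$ put $v_k=8^{-1/2}\sum_{b=0}^7(-1)^bq_1q_{k+2b}'$. Fix $i\in L$ and let $x_l=(q_1q_i,q_l')\ge0$. Then $B_{il}=w_{l-1}x_{l-1}+w_lx_{l+1}$, so
\[ \sqrt8\,(q_iq_1',v_k)=w_{k-1}x_{k-1}-w_{k+14}x_{k+15}+\sum_{b=0}^6(-1)^b(w_{k+2b}-w_{k+2b+1})x_{k+2b+1}. \]
The absolute value of this is at most $\max\{B_{ik},B_{i,k+14}\}+o(1)\sum_{b=0}^6B_{i,k+2b}$. Therefore
\[ \sum_{i,k}(q_iq_1',v_k)^2\le\bigl(\tfrac14+o(1)\bigr)\|B\|^2\le\bigl(\tfrac18+o(1)\bigr)e. \]
Some residue class of $k$ modulo $16$ contributes at most $(\frac1{128}+o(1))e$ to this sum. Replace $S_4$ by the $v_k$ in that class. Their coefficient vectors are orthonormal, so the other blocks remain negligible. The new Gram matrix $\widetilde\Gamma$ satisfies $\|\widetilde\Gamma-I\|^2\le(\frac1{64}+o(1))e$, and each zero eigenvalue contributes $1$ to this quantity. Hence
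\[ \dim\cA\ge\rank\widetilde\Gamma\ge e+\bigl(2+\tfrac1{16}\bigr)\bigl(\tfrac12-2\eta\bigr)e-\tfrac{e}{64}-o(e)>2.01\,e, \]
which contradicts $\dim\cA\le2e+1$.
\end{proof}

\section{The case of rational squares}

For odd $j$ put $R_j=Q_1+Q_3+\dots+Q_j$. This is the classical Gegenbauer polynomial $C_j^{(\lambda)}$ with $\lambda=n/2$:
\begin{equation}\label{coef}
R_{2m+1}(u)=\sum_{r=0}^m(-1)^{m-r}\,\frac{\lambda(\lambda+1)\cdots(\lambda+m+r)}{(m-r)!\,(2r+1)!}\,(2u)^{2r+1}.
\end{equation}

\begin{theorem}\label{thm:rat}
Suppose that all inner products of $C$ have rational squares, but that they are not all rational. Then either $C$ is the icosahedron, or $C$ is antipodal and $t=s+1=2e+1$ with $e\ge3$ odd. In the latter case there is an odd $k<e$ such that $R_e+R_k$ has $e$ distinct rational zeros in $(-1,1)$. If $e=3$, then $C$ is the normalized root system $F_4$.
\end{theorem}

\begin{proof}
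Take any $\sigma$ with $a'\ne a$. Let $Z_\pm$ be the set of nonzero $b\in A(C)\cup\{1\}$ with $\sigma(b)=\pm b$. The design conditions for $C$ and $C'$ give
\[ \sum_{b\in Z_\pm}k_bb^i=0\qquad\text{for odd } i\le t. \]
So $|Z_\pm|\ge2$. By the Vandermonde determinant, $Z_\pm=-Z_\pm$ whenever $|Z_\pm|\le t-e$.

If $t\in\{4,5\}$, then $|Z_\pm|\le t-2=t-e$. Hence $Z_+=\{\pm1\}$ and $C$ is antipodal. The projection $E_1+E_1'$ has entries $\pm2n/N$ at $y=\pm x$ and zero elsewhere, so $N=4n$. Since $C$ is a $5$-design, \eqref{dgs} gives $n=3$ and $C$ is tight. Thus $C$ is the icosahedron. By Lemma \ref{lem:six}, we may now assume $t\ge6$.

{\sl Step 1. The conjugation is a change of signs.} The matrices $xx^\top$, $x\in C$, span the space of symmetric matrices. As $a'^2=a^2$, there is a linear isometry $\Theta$ of this space with $\Theta(xx^\top)=x'x'^\top$. Averaging gives $\Theta(I)=I$. We have $x^\top Sx=x'^\top\Theta(S)x'$, and the average of $(x^\top Sx)^3$ over a $6$-design is
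\[ \frac{(\tr S)^3+6\tr S\,\tr S^2+8\tr S^3}{n(n+2)(n+4)}. \]
So $\Theta$ preserves $\tr S^3$ and, by polarization, the Jordan product. Every automorphism of the Jordan algebra of real symmetric matrices is a conjugation by an orthogonal matrix. We may therefore assume $x'=\eps(x)x$ with $\eps(x)=\pm1$, where both signs occur.

Put $\eps(x,y)=\eps(x)\eps(y)$ and $D=\operatorname{diag}(\eps(x))$, so that $[\eps f]=D[f]D$. Let $U_m$ be the span of $Q_0,\dots,Q_m$, and put $\cM_m=U_m\cap\eps U_m$ and $\cM_{-1}=0$. For $m\le e$, the space $[\cM_m]$ is an algebra of symmetric matrices, hence is spanned by projections.

{\sl Step 2. $\cM_{e-1}=0$.} Let $w=\sum_{j\in J}Q_j$ with $m=\max J<e$. By \eqref{rec}, the eigenvalue of $[Q_1w]$ on $V_i$ is
\begin{equation}\label{eig}
\gamma_i\mathbf{1}_J(i-1)+\beta_i\mathbf{1}_J(i+1).
\end{equation}
So the largest eigenvalue below $n/2$ is $\gamma_{m+1}$, with eigenspace $V_{m+1}$. Moreover, $\beta_{m+1}$ is not an eigenvalue.

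Suppose that $m<e$ is minimal with $\cM_m\ne0$. Take a nonzero $w=\sum_{j\in J}Q_j=\eps\sum_{k\in K}Q_k$ in $\cM_m$. Applying the above to both expressions gives $\max J=\max K=m$ and $Q_{m+1}=\eps Q_{m+1}$. Then $w-\eps w\in\cM_{m-1}$, so $w=\eps w$ and $m\ge1$. The function $Q_1w-\gamma_{m+1}Q_{m+1}\in U_m$ is also fixed by $\eps$. By minimality it equals $cw$ for a scalar $c$. The coefficient of $Q_m$ gives $c\le\gamma_m<n/2$, and that of $Q_{m-1}$ gives $c\ge\beta_{m-1}>n/2$. This is a contradiction.

{\sl Step 3. Counting inner products.} Let $B_\pm$ be the set of values of $a$ on the pairs with $\eps=\pm1$. Thus $B_\pm\setminus\{0\}=Z_\pm$. A polynomial $f$ vanishing on $B_\pm$ satisfies $\eps f=\mp f$, so $|B_\pm|\ge e$ by Step 2. Hence $|Z_\mp|\le t-e$. Both sets are therefore symmetric, $C$ is antipodal, and $\eps(-x)=\eps(x)$.

Let $g$ be the polynomial of degree $d=|B_+|-2$ which vanishes on $B_+\setminus\{\pm1\}$ and has $g(1)=N/4$. Let $\Pi_d$ be the projection onto the functions on $C$ of parity $(-1)^d$. Comparing entries gives
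\[ [g]+D[g]D=\Pi_d,\qquad [ag]+D[ag]D=\Pi_{d+1}. \]
For each of $[g]$ and $[ag]$, therefore, $D$ exchanges the eigenspaces for $\theta$ and $1-\theta$ whenever $\theta\ne0,1$. If $d\le e$, the projection onto such an eigenspace of $[g]$ lies in $[\cM_d]$.

Suppose that $d<e$. By Step 2, $g$ is a sum of distinct $Q_j$. Then $[ag]$ has the eigenvalue $\gamma_{d+1}/n$, and hence also $\beta_{d+1}/n$, contrary to \eqref{eig}. So $d\ge e$, and
\[ 2e+2\le|B_+|+|B_-|\le s+2\le t+1\le2e+2. \]
Equality holds throughout. Thus $t=s+1=2e+1$, $d=|B_-|=e$ and $0\in B_+\cap B_-$. In particular $e$ is odd.

{\sl Step 4. The two polynomials.} The space $\cM_e$ is spanned by elements with $\eps f=\pm f$. Since $|B_+|>e=|B_-|$, it is spanned by the odd polynomial $f$ of degree $e$ vanishing on $B_-$. We normalize it as $f=\sum_{j\in J}Q_j$. From $[g][f]+D[g][f]D=[f]$ we get $[g][f]\in[\cM_e]$, and then $[g][f]=\frac12[f]$. By Step 3, all other eigenvalues of $[g]$ are $0$ or $1$. So
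\begin{equation}\label{odd}
g=\tfrac12f+\sum_{i\in K}Q_i,\qquad \Pi_e=\sum_{j\in J\cup K}E_j+\sum_{i\in K}DE_iD,
\end{equation}
where $J$ and $K$ are disjoint sets of odd integers and $e\in J$. The projections in the second sum and in the first are mutually orthogonal, because their total is a projection. The set $K$ is nonempty, as $f$ and $g$ have different zeros. Let $k=\max K$.

The numbers $\eps_l=(Q_l,\eps)$ are nonnegative, and $\tr(E_jDE_iD)=\sum_lg_{ij}^l\eps_l$. Taking $(i,j)=(k,e)$ shows that $\eps_l=0$ for even $l$ with $e<l\le e+k$. Since $Q_1'=\eps Q_1$ and $c_{11}=0$, also $\eps_0=0$. If $\eps_l>0$ with $0<l<e$, then $c_{l-1,1}$ and $c_{l+1,1}$ are both positive, contrary to \eqref{inside}. Hence $DV_i\perp V_j$ for all odd $i\le k$ and odd $j\le e$. By \eqref{odd}, $J\cup K$ contains every odd $j\le e$, and $K$ contains every odd $i\le k$. Thus
\[ f=R_e-R_k,\qquad 2g=R_e+R_k,\qquad N=2\bigl(R_e(1)+R_k(1)\bigr). \]
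The last equation shows that $k$ does not depend on $\sigma$. So the zeros of $g$ are fixed by every automorphism of $\overline{\mathbb{Q}}$, and are rational.

{\sl Step 5. The case $e=3$.} Here $k=1$, and the nonzero zeros $\pm b$ of $g$ satisfy $b^{-2}=(n+2)(n+4)/(3n)$. The larger of the two sign classes contains at least $N/4>n$ antipodal pairs. Representatives of these pairs have a singular Gram matrix $I+bS$ with $S$ integral. So $1/b$ is an integer, which forces $n\mid8$ and then $n=4$. Now $N=48$, $b=1/2$ and $B_-=\{0,\pm1/\sqrt2\}$.

Scaled by $\sqrt2$, the larger class consists of at least $24$ roots of a root lattice of rank at most $4$. It is therefore the root system $D_4$. In standard coordinates, every $y$ in the other class satisfies $y_i\pm y_j\in\mathbb{Z}$ for $i\ne j$. The unit vectors with this property are the $24$ short roots of $F_4$.
\end{proof}

The next proof uses Newton polygons of Gegenbauer polynomials, as in \cite{BD1,BD2,BKN}. The device of discarding one term for each small prime comes from Erd\H{o}s's work on products of consecutive integers; see \cite{ES}.

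\begin{lemma}\label{lem:dioph}
There are only finitely many triples $(n,e,k)$, with $n\ge3$, $e\ge5$ and $e>k$ both odd, such that $R_e+R_k$ has $e$ distinct rational zeros in $(-1,1)$.
\end{lemma}

\begin{proof}
Write $e=2m+1$ and $k=2m_0+1$. For $1\le l\le m$ put $M_l=n+2i_l$, where
\[ i_l=\begin{cases}2m+1-l&\text{if } l<m-m_0,\\ m+m_0+1-l&\text{if } l\ge m-m_0.\end{cases} \]
The $i_l$ are distinct and form at most two runs of consecutive integers in $[1,2m]$.

Let $p>e$ be a prime with $v=v_p(M_l)>0$. It divides no other $n+2i$ with $0\le i\le2m$. By \eqref{coef}, the coefficients of $R_e+R_k$ are $p$-integral. The coefficient of $u^{2r+1}$ has valuation $0$ for $r=m-l$, at least $v$ for $r>m-l$, and exactly $v$ for $r=m$. The Newton polygon gives a zero of valuation $-v/(2l)$, so $2l\mid v$. Therefore
\[ M_l=A_lY_l^{2l}, \]
where all prime factors of $A_l$ are at most $e$, and all those of $Y_l$ exceed $e$.

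For fixed $e$, the indices $l=1,2$ lead to finitely many equations $AX^2=A'Y^4+c$ with $c\ne0$, where $AX^2=M_1$. Each has finitely many integer solutions by Siegel's theorem \cite{Sie}, since the right side has four simple zeros. It remains to exclude $e\to\infty$.

In each run, and for each prime $p\le e$, discard an index $l_p$ for which $v_p(M_{l_p})$ is maximal. This discards $o(m)$ indices. For the other indices of the run, $v_p(M_l)\le v_p(2(i_l-i_{l_p}))$. Hence
\begin{equation}\label{prod}
\prod_{l\text{ retained}}A_l\le2^mm!\le e^m.
\end{equation}
So $A_l>e^{10}$ for at most $m/10+o(m)$ indices. The pairs $\{l,2l\}$ with $m/4<l\le m/2$ are disjoint, and one of them has $A_l,A_{2l}\le e^{10}$. For this $l$ put $H=\max\{Y_l,Y_{2l}^2\}$ and
\[ \Lambda=\log\frac{M_l}{M_{2l}}=\log\frac{A_l}{A_{2l}}+2l\log\frac{Y_l}{Y_{2l}^2}\ne0. \]
If $H>1$, then $|\Lambda|\le2e/(H^{2l}-2e)\le H^{-l}$. We now use Baker's theorem \cite{BW}: if $\alpha_1,\alpha_2$ are positive rationals of heights at most $H_1,H_2\ge3$, and $b_1,b_2$ are integers of absolute value at most $b\ge3$, then a nonzero form $b_1\log\alpha_1+b_2\log\alpha_2$ has absolute value at least $\exp(-c\log H_1\log H_2\log b)$, with $c$ absolute. This gives $l=O((\log e)^2)$, a contradiction.

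Thus $H=1$ and $n\le e^{10}$. Then $Y_j=1$ for all $j\ge6$, and \eqref{prod} gives $n^{m-o(m)}\le e^m$, that is, $n\le e^{1+o(1)}$. The numbers $4^j\lambda(\lambda+1)\cdots(\lambda+j-1)/j!$ are integers, being the coefficients of $(1-4z)^{-n/2}$. So $4^e(R_e+R_k)$ has integer coefficients. Its leading coefficient is at most $8^e(n+e)^e/e!=\exp(o(e\log e))$, and is divisible by the product of the denominators of the zeros. But at most $e/4$ rationals in $(-1,1)$ have denominator at most $\sqrt e/2$. That product is thus at least $(\sqrt e/2)^{3e/4}$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Up to isometry, there are only finitely many spherical $s$-distance $t$-designs in $\Sp$ with an irrational inner product, as $n$, $s$, $t$ range over all values with $n\ge3$ and $t\ge s+1$.
\end{theorem}

\begin{proof}
Theorems \ref{thm:irr} and \ref{thm:rat} and Lemma \ref{lem:dioph} bound $n$ and $t$. Hence $N\le h_0+\dots+h_s$ is bounded. Each $k_bb$ is an eigenvalue of a graph on $N$ vertices, so only finitely many Gram matrices can occur.
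\end{proof}

\section{The cases $t\ge 2s-5$}

\begin{theorem}\label{thm:list}
Let $C\subset\Sp$, $n\ge3$, be a spherical $s$-distance $t$-design with $t\ge\max\{s+1,2s-5\}$. Then $C$ has an irrational inner product if and only if it is isometric to the icosahedron, the normalized root system $F_4$, or the $600$-cell.
\end{theorem}

These three designs have the inner products $1/\sqrt5$, $1/\sqrt2$ and $(1+\sqrt5)/4$, respectively. Conversely, let $C$ have an irrational inner product. If all squares are rational, Theorem \ref{thm:rat} applies, since $t=s+1\ge2s-5$ forces $e\le3$. So we assume $a'^2\ne a^2$.

We have $e\ge3$, $\dim\cA\le e+4$ and $t-s+1\ge e-1$. By \eqref{inside}, symmetry and Lemma \ref{lem:six},
\begin{equation}\label{zeros}
c_{jk}=0\ \ (j\ne k,\ j,k<e),\qquad c_{j1}=c_{1j}=0\ \ (j\le e),\qquad c_{22}=0.
\end{equation}
Hence $E_0,\dots,E_{e-1},E_1',E_2',P$ are mutually orthogonal. Let $G$ be $I$ minus their sum. If $G\ne0$, these $e+4$ projections form a basis of $[\cA]$, and every projection in $[\cA]$ is a sum of some of them. In any case $E_e\le E_2'+P+G$.

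\subsection{The case $e=3$}

Define $\mu([f],[g])=(Q_1f,g)$ for $f,g\in\cA$. This form is symmetric and nonnegative on projections, and $\mu(X,I)=n\tr X$. Put
\[ c=c_{32},\quad c'=c_{23},\quad y=\tr(E_3P)=\gamma_4c_{41},\quad y'=\tr(E_3'P)=\gamma_4c_{14}. \]
We expand $\mu(E_2',I)$ and $\mu(P,I)$ over the seven projections, using \eqref{mixed} and $g_{22}^4=\gamma_3\gamma_4/\gamma_2$. The result is
\begin{align}
nh_2&=\gamma_3(c+y'/\gamma_2+\gamma_2c')+\mu(E_2',G),\label{row1}\\
n^3-n^2&=\gamma_3(y+\gamma_2c'+\gamma_2^2c)+\mu(P,G).\label{row2}
\end{align}
In each bracket the three terms come from $E_2$, $E_2'$ and $P$, in this order. The term $n^2$ is $\mu(P,E_1')$.

Suppose that $G=0$. Then $y=h_3-c$. Since $2\gamma_3h_3=n^3-n^2$, equation \eqref{row2} becomes $h_3=\gamma_2c'+(\gamma_2^2-1)c$. By symmetry the same holds with $c$ and $c'$ exchanged. As $\gamma_2$ is rational, $c=c'$, and the common value is $h_2$ by \eqref{inside}. The equation now reads $(n-2)(n^2-7n-6)=0$, which is impossible. Hence $G\ne0$, $\dim\cA=7$ and $t=7$.

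Suppose that $G$ is not a summand of $E_3$. Then $h_3\in\{n^2,h_2+n^2\}$. The second value gives $n^3-6n^2-7n+6=0$, which has no integer root $n\ge3$. The first gives $n=4$ and $E_3=P$, that is, $aa'=2a^3-a$. Since $a'=0$ wherever $a=0$, we get $a'(a'+1)=2a^2(2a^2-1)$. The two sides have averages $1/4$ and $0$, a contradiction.

So $G$ is a summand of $E_3$, and by symmetry of $E_3'$. Then $c+y=c'+y'$, where $c,c'\in\{0,h_2\}$ and $y,y'\in\{0,n^2\}$. Hence $c=c'$ and $y=y'$. Since $t=7$, we have $\mu(E_3,E_3)=0$, so $\mu$ vanishes on every pair of summands of $E_3$. There are three possibilities.
\begin{itemize}
\item If $y\ne0$, then $\mu(P,P)=0$ gives $c=0$. Now \eqref{row2} gives $n-1=\gamma_3$, so $n=2$.
\item If $y=0$ and $c\ne0$, then \eqref{row1} gives $n=\gamma_3(1+\gamma_2)$, so $n\le2$.
\item If $y=c=0$, then $G=E_3$. Expanding $\mu(G,I)$ gives $nh_3=\gamma_3h_3+nh_2+n^3-n^2$, so $n^2-8n-6=0$.
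\end{itemize}
None of these can occur.

\subsection{The cases $e\ge4$}

The matrices $K=[Q_2Q_1']$ and $K'=[Q_1Q_2']$ are positive semidefinite of trace $nh_2$. By \eqref{mixed} and \eqref{zeros}, both are orthogonal to $E_0,\dots,E_{e-2},E_1',E_2',P$. Their ranges therefore lie in that of $E_{e-1}+G$. Since
\begin{equation}\label{top}
\tr(K'E_{e-1})=\gamma_ec_{e2}<nh_2,
\end{equation}
we have $K'G\ne0$. In particular $G\ne0$. We claim that
\begin{equation}\label{claim}
c_{24}=c_{42}=0,\qquad E_3'=E_3.
\end{equation}
The projection $E_3'$ is orthogonal to all basis elements except possibly $E_3$ and $G$. As it has the same rank as $E_3$, it equals one of these two.

For $e\ge5$, \eqref{zeros} gives $c_{24}=c_{42}=0$ and $K'E_3'=0$, so \eqref{claim} holds. For $e=4$ we have
\begin{align*}
\gamma_2\tr(KE_3)&=\gamma_4\tr(PE_4)\in\{0,\gamma_4n^2\},\\
\gamma_2\tr(KE_3')&=\gamma_2\gamma_4c_{24}\in\{0,\gamma_4n(n-1)\}.
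\end{align*}
If $E_3'=G$, these two numbers add up to $\gamma_2nh_2=n^2(n-1)$. This gives $(n-1)(n+6)\in\{0,4n,4n-4,8n-4\}$, which is false for $n\ge3$. So $E_3'=E_3$. The two numbers are then equal, hence zero, and $c_{24}=0$. By symmetry $c_{42}=0$, which proves \eqref{claim}.

By \eqref{rank} and \eqref{claim}, $K$ and $K'$ are projections of rank $nh_2$, and $\tr(KK')=\gamma_3^2h_3>0$. Each is one of $E_{e-1}$, $G$, $E_{e-1}+G$, so $K=K'$. Thus $\gamma_3^2h_3=nh_2$. This reduces to $3n^2=(n+2)(n+4)$, and so $n=4$.

Now $h_j=(j+1)^2$ and $\gamma_eh_2=18e/(e+1)<e^2=h_{e-1}$. By \eqref{top}, $E_{e-1}$ is not a summand of $K'$. Hence $c_{e2}=0$, and $G=K'$ has rank $36$. It follows that $E_e$ is one of $P$, $G$, $P+G$, whose ranks are $16$, $36$, $52$. Therefore $e=5$. Then $s+1=e+4=9$, $t=11$, and
\[ N=(1+4+9+16+25)+4+9+16+36=120. \]
Boyvalenkov and Danev \cite{BDa} proved that the $600$-cell is the only $11$-design with $120$ points in $\mathbb{S}^3$. This completes the proof of Theorem \ref{thm:list}. \qed

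\section{Consequences and reformulations}

A spanning set of vectors with rational inner products generates a lattice which becomes integral after scaling. Theorem \ref{thm:main} can thus be stated as follows.

\begin{corollary}
There is an absolute constant $c$ such that every spherical $s$-distance $t$-design in $\Sp$ with $n\ge3$, $t\ge s+1$ and $n+t\ge c$ is similar to a subset of a shell of an integral lattice of rank $n$.
\end{corollary}

The two four-dimensional exceptions have $t=2s-5$. So Theorem \ref{thm:list} gives the following statement, which contains the main theorem of \cite{BNS}.

\begin{corollary}
For $n\ge3$ and $t\ge\max\{s+1,2s-4\}$, the icosahedron is the only spherical $s$-distance $t$-design with an irrational inner product. In particular, the antipodal designs with $t\ge2s-3$ studied in \cite{BB} have rational inner products when $n\ge3$ and $s\ge4$.
\end{corollary}

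\begin{remark}
Neither hypothesis of Theorem \ref{thm:main} can be weakened. For $n=2$, the regular polygons give infinitely many exceptions. For each prime $q\equiv1\pmod4$, the Paley graph gives a $2$-distance $2$-design in dimension $(q-1)/2$ with inner products $(-1\pm\sqrt q)/(q-1)$. The Paley conference matrix gives a $3$-distance $3$-design in dimension $(q+1)/2$ with inner products $-1$ and $\pm1/\sqrt q$.
\end{remark}

\begin{remark}
Any further exception with $n\ge3$ and $t\ge s+1$ has $s\ge7$ and $t\le2s-6$. We have not computed an explicit bound for the finite set in Theorem \ref{thm:main}. Whether it consists only of the three designs of Theorem \ref{thm:list} remains open.
\end{remark}

\end{document}
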